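\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}

\title{Quasinormal Modes and Almost Periodicity:\\ High Overtones of Static Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a subextremal static spherically symmetric Einstein--Maxwell black hole of dimension $d\ge4$ with cosmological constant $\Lambda\ge0$, and one of its Kodama--Ishibashi master equations, we show that the Wronskian whose zeros are the quasinormal frequencies is an explicit exponential sum plus a function vanishing at infinity. The sum depends only on $d$ and on the temperatures of the horizons.

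We then locate all quasinormal frequencies of large modulus at fixed angular momentum. This proves the Motl--Neitzke formula for Reissner--Nordstr\"om black holes, the Cardoso--Nat\'ario--Schiappa formula for Schwarzschild--de Sitter black holes, and the Nat\'ario--Schiappa classification of all subextremal cases with $\Lambda\ge0$, with one exception. For $d=5$ and $\Lambda>0$ the predicted formulae are false, and we give the correct ones. Finally, we count the overtones and determine the limit points of their real parts for generic Reissner--Nordstr\"om black holes.
\end{abstract}

\section{Introduction}

A perturbed black hole rings down with certain complex frequencies, its quasinormal frequencies. For large angular momentum, those near the real axis are governed by the photon sphere and are well understood mathematically \cite{SZ,HZ}. Much less has been proven in the opposite regime, where the angular momentum is fixed and the damping tends to infinity. Yet this is the regime that has attracted attention in quantum gravity. Hod \cite{Hod} noticed that the real parts computed by Nollert \cite{Nollert} for the Schwarzschild black hole approach $\log3$ times the Hawking temperature, and this number entered the discussion of the area spectrum \cite{Dreyer}. Motl \cite{Motl} derived it from a continued fraction. Motl and Neitzke \cite{MN} then devised a monodromy method, which also gave a formula for Reissner--Nordstr\"om black holes; see also \cite{AH}. The method was carried over to the Schwarzschild--de Sitter case by Cardoso, Nat\'ario and Schiappa \cite{CNS}, and led Nat\'ario and Schiappa \cite{NS} to a classification in all dimensions. It has three steps:
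\begin{enumerate}
\item Continue the radial equation to complex radii, and draw the curves through the singularity $r=0$ along which the tortoise coordinate is imaginary.
\item Replace the solutions by plane waves along these curves, and by Bessel functions near $r=0$.
\item Compare the monodromy along a closed contour with the one prescribed by the boundary conditions.
\end{enumerate}
The resulting formulae are standard, and several have been tested numerically, e.g.\ in \cite{KZ}. To our knowledge, however, they have not been proven, and the review \cite{BCS} explicitly calls for a more rigorous treatment. The shape of the curves is read off from numerical plots, and the approximations come without error bounds. Moreover, the last step gives only a necessary condition, for frequencies assumed to lie close to the imaginary axis. So two questions are open:
\begin{itemize}
\item Is there a quasinormal frequency near each large root of the predicted equations?
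\item Do all quasinormal frequencies of large modulus arise in this way?
\end{itemize}
We settle both for all subextremal black holes with $\Lambda\ge0$, in every dimension and for every type of perturbation. For $\Lambda=0$, roots have to be taken on the correct side of the branch cut. With this understood, the predictions are right, except for $d=5$ and $\Lambda>0$. There the curves of the first step pass through $r=\infty$, and this point reflects waves just as $r=0$ does.

\medskip\noindent We proceed in four stages.
\begin{itemize}
\item In Section \ref{s:master} we collect the properties of the potentials and introduce the Wronskian $D(\omega)$ whose zeros are the quasinormal frequencies. The inverse temperatures of the event, Cauchy and cosmological horizons are denoted by $\beta_+,\beta_-,\beta_c$.
\item In Section \ref{s:geometry} we replace the plots by a theorem. The radius, as a function of the tortoise coordinate $x$, continues to both half-planes $\pm\Re x>0$, and we list its singular points on the imaginary axis. For $d\ge6$ there are complex horizons as well. We control them by an escape-time estimate, without locating them.
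\item In Section \ref{s:transport} we prove the main result, Theorem \ref{t:main}. After normalization, $D$ is an exponential sum up to an error $O(|\omega|^{-\delta})$, uniformly in a whole quadrant. For the four-dimensional Reissner--Nordstr\"om black hole the sum is the Motl--Neitzke expression
\[e^{\beta_+\omega}+3e^{\beta_-\omega}+2 .\]
For the five-dimensional Schwarzschild--de Sitter black hole it is a multiple of
\[\cosh\tfrac{(\beta_c+\beta_+)\omega}2+3\cosh\tfrac{(\beta_c-\beta_+)\omega}2+2 ,\]
whereas \cite{NS} predicts $\sinh\frac{(\beta_c+\beta_+)\omega}2+3\sinh\frac{(\beta_c-\beta_+)\omega}2$.
\item In Section \ref{s:spectra} we pass to the zeros. For generic charge, the real parts of the Reissner--Nordstr\"om overtones accumulate on a whole interval, and in four dimensions the mean spacing of the overtones does not depend on the charge. For Schwarzschild--de Sitter black holes with $d\ne5$, a positive proportion of the frequencies is purely imaginary.
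\end{itemize}
Readers who want only the formulae may go from Notation \ref{n:main} and Definition \ref{d:qnf} to Theorem \ref{t:main} and Section \ref{s:spectra}.

\section{Master Equations}\label{s:master}

\subsection{Notations}

The metric is $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{d-2}$, where $d\ge4$ and
\[f(r)=1-\frac{2\mu}{r^{n}}+\frac{q^2}{r^{2n}}-\lambda r^2,\qquad n=d-3,\quad \mu>0,\quad\lambda\ge0 .\]
Here $\lambda$ is a positive multiple of $\Lambda$. We assume throughout that the black hole is subextremal. This means that the positive zeros of $f$ are simple and consist of $r_+$, a zero $r_-<r_+$ if $q\ne0$, and a zero $r_c>r_+$ if $\lambda>0$. For $\lambda=0$ we put $r_c=\infty$.

\begin{notation}\label{n:main}
We write
\begin{itemize}
\item $\beta_+,\beta_-,\beta_c$ for the values of $4\pi/|f'|$ at $r_+,r_-,r_c$, with $\beta_-=0$ if $q=0$;
\item $N=d-2$, and $m=d-2$ if $q=0$, while $m=2d-5$ if $q\ne0$;
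\item $\delta=n/m\in(0,1)$ and $\gamma=\sin\frac{\pi N}{2m}$;
\item $\epsilon=1$ if $d=5$, and $\epsilon=0$ otherwise;
\item $X(r)=\int_0^r dr/f$, which near $r=0$ is a non-zero multiple of $r^m(1+O(r^n))$;
\item $x$ for the tortoise coordinate on $(r_+,r_c)$, normalized as the principal value of $\int_0^rdr/f$.
\end{itemize}
\end{notation}

Thus $\gamma=1$ for $q=0$. Otherwise $4\gamma^2=2+2\cos\frac{\pi(d-3)}{2d-5}\in(2,3]$. A prime on a function of $r$ denotes $d/dr$.

\subsection{Potentials}

Perturbations with time dependence $e^{-i\omega t}$ and angular momentum $\ell$ are governed by
\begin{equation}\label{e:master}
\psi_{xx}+(\omega^2-V)\psi=0,\qquad V=\frac{\varphi_{xx}}\varphi+\frac{fP}{r^2}.
\end{equation}
With $k^2=\ell(\ell+n)$, the potentials of Kodama and Ishibashi are the following; see \cite[(3.7), (4.38)]{KI} and, for the scalar type, the $S$-deformations in \cite[(6.21) ff.]{KI}.
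\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
type & $\varphi$ & $P$\\\hline
tensor, $\ell\ge0$ & $r^{N/2}$ & $k^2$\\
vector, $\ell\ge2$ & $r^{-N/2}$ & $p_0+p_1r^{-n}$\\
scalar, $\ell\ge2$ & $r^{1-N/2}/H$ & $k^2\bigl(1+\frac{2rH'}{NH}\bigr)$
\end{tabular}
\end{center}
The first line also describes a massless scalar field. The constants $p_0,p_1$ are real, with $p_1=0$ if $q=0$; their values will not matter. To define $H$, put
\[\mathcal H=k^2-N\bigl(f-\tfrac12rf'\bigr)=k^2-N+N(N+1)\mu r^{-n}-N^2q^2r^{-2n}.\]
For $q=0$ we have $H=\mathcal H$. For $q\ne0$, $H$ is either of the two factors of $\mathcal H$ that are linear in $r^{-n}$. In both cases $H=H_0+H_1r^{-n}$ with real $H_0,H_1\ne0$.

We call a pole $x_0$ of $V$ \textbf{apparent} if $V=2(x-x_0)^{-2}+O(|x-x_0|^{-1})$ and, for every $\omega$, all solutions of \eqref{e:master} are meromorphic at $x_0$. Note that $x$ is a local coordinate wherever $r\ne0$ and $f\ne0$, and also at $r=\infty$ if $\lambda>0$.

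\begin{lemma}\label{l:pot}
Each of the potentials is a real rational function of $r$ with these properties.
\begin{enumerate}
\item $V/f$ has no pole in $[r_+,r_c]\cap\R$. If $\lambda=0$, then $V=O(r^{-2})$ at infinity.
\item $X^2V=\sigma(\sigma-1)+O(r^n)$ as $r\to0$, where $c:=\sin\pi\sigma=\pm\gamma$.
\item Every finite pole $r_0\ne0$ with $f(r_0)\ne0$ is apparent.
\item Let $\lambda>0$, and let $x_\infty$ be the value of the local coordinate $x$ at $r=\infty$. If $d=4$, then $V$ is regular at $x_\infty$ or has an apparent pole there. If $d=5$, then
\[V=\sigma_\infty(\sigma_\infty-1)(x-x_\infty)^{-2}+O(|x-x_\infty|^{-1}),\]
where $c_\infty:=\sin\pi\sigma_\infty$ satisfies $cc_\infty=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We have $V/f=(f\varphi')'/\varphi+P/r^2$, so only zeros of $H$ can cause trouble. But $\mathcal H$ is concave in $r^{-n}$, and positive both at $r=\infty$ and at $r=r_+$. The decay is read off from the table.
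\item Near $0$, $\varphi$ is a multiple of $r^{\pm N/2}(1+O(r^n))$, with the lower sign for the vector type. Hence $X^2\varphi_{xx}/\varphi=\sigma(\sigma-1)+O(r^n)$ with $\sigma=\pm N/2m$. Moreover, $X^2fP/r^2=O(r^{m-1}P)=O(r^n)$.
\item These poles are zeros of $H$. They are treated in Appendix \ref{a:apparent}.
\item Here $x-x_\infty=(\lambda r)^{-1}+O(r^{-3})$, and $fP/r^2$ is bounded. So $V$ has the displayed form with $\sigma_\infty=-N/2$, $N/2$ and $N/2-1$ for the three types. For $d=5$ this gives $c_\infty=1,-1,1$, while $c=\gamma,-\gamma,\gamma$. For $d=4$, $\varphi_{xx}/\varphi$ is bounded at infinity if $\varphi=1/r$ or $\varphi=1/H$. The case $\varphi=r$ is again in Appendix \ref{a:apparent}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Quasinormal Frequencies}\label{s:qnf}

Near $r_+$, the function $e^{4\pi x/\beta_+}$ is a holomorphic coordinate, and $V$ vanishes at $r_+$. The Frobenius method gives a solution
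\[u_L(x,\omega)=e^{-i\omega x}\Bigl(1+\sum_{j\ge1}a_j(\omega)e^{4\pi jx/\beta_+}\Bigr).\]
It is meromorphic in $\omega$, with at most simple poles at $\omega=-2\pi ij/\beta_+$, $j\ge1$. So $\hat u_L=(1-e^{-\beta_+\omega})u_L$ is entire in $\omega$. If $\lambda>0$, we define in the same way $u_R=e^{i\omega x}(1+\dots)$, as a series in $e^{-4\pi x/\beta_c}$, and $\hat u_R=(1-e^{-\beta_c\omega})u_R$.

If $\lambda=0$, we let $\hat u_R$ be the Jost solution, which for $\Im\omega>0$ is asymptotic to $e^{i\omega x}$ as $x\to+\infty$. It is continued in $\omega$ across the positive real axis to $-3\pi/4<\arg\omega\le0$. We recall this continuation in Subsection \ref{s:infinity}.

\begin{definition}\label{d:qnf}
Let $W(u,v)=uv_x-u_xv$ and
\[D(\omega)=\frac{W(\hat u_L,\hat u_R)}{2i\omega}.\]
For $\lambda>0$, the \textbf{quasinormal frequencies} are the zeros of $D$ with $\Im\omega<0$. For $\lambda=0$, they are the zeros with $\Im\omega<0<\Re\omega$, together with their mirror images $-\bar\omega$.
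\end{definition}

This is the usual definition. One often removes the poles of $u_L$ by dividing by $\Gamma(1-i\beta_+\omega/2\pi)$, and likewise for $u_R$. In the lower half-plane this changes $D$ only by a holomorphic factor without zeros.

For $\lambda>0$, complex conjugation of \eqref{e:master} shows that
\begin{equation}\label{e:sym}
G(\omega)=e^{(\beta_++\beta_c)\omega/2}D(\omega)\quad\text{satisfies}\quad G(-\bar\omega)=\overline{G(\omega)}.
\end{equation}

\section{Complex Tortoise Coordinate}\label{s:geometry}

The inverse function $r(x)$ solves $dr/dx=f(r)$. The vector field $f\partial_r$ is holomorphic on the whole Riemann sphere except at $r=0$. So a trajectory, in real time, can terminate only at $0$. Moreover, by uniqueness, a non-real trajectory never meets $\R\cup\{\infty\}$ before it terminates, and a non-constant one never meets a zero of the vector field. We will continue $r(x)$ by following trajectories along horizontal lines.

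\subsection{A Sector without Horizons}

Let $\alpha=\pi/n$ and $\Sigma=\{0<\arg r<\alpha\}$. For $n=1$ this is the upper half-plane. For $n\ge2$, on the ray $r=se^{i\alpha}$ we have
\begin{equation}\label{e:ray}
f=A-\lambda s^2e^{2i\alpha},\qquad \Im\frac fr=-\frac{A+\lambda s^2}{s}\sin\alpha<0,
\end{equation}
where $A(s)=1+2\mu s^{-n}+q^2s^{-2n}$.

\begin{lemma}
The function $f$ has no zero in $\Sigma$.
\end{lemma}

\begin{proof}
For $n=1$, all but at most one of the roots of the real polynomial $r^{m-1}f$ are positive. So all are real. For $\lambda=0$, each zero satisfies $r^n=r_\pm^n$, so its argument is a multiple of $2\alpha$.

Now let $n\ge2$ and $\lambda>0$. We apply the argument principle to $f/r$ on a large annular piece of the sector $|\arg r|<\alpha$. In the limit, the outer arc contributes $2\alpha$ and the inner arc $2\alpha m$. Along the upper ray, run inwards, $f/r$ stays in the lower half-plane by \eqref{e:ray}, and its argument moves from $\alpha-\pi$ to $-\alpha$. So each of the two rays contributes $\pi-2\alpha$. The number of zeros is therefore $1+(m-1)/n$, which is the number of positive ones.
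\end{proof}

Hence $X$ is holomorphic on $\Sigma$. Passing above $r_-$ and $r_+$ adds $i\beta_-/4$ and $-i\beta_+/4$ to it. Therefore the tortoise coordinate continues to $\Sigma$ as
\begin{equation}\label{e:xX}
x=X+ia,\qquad a:=\frac{\beta_+-\beta_-}4 .
\end{equation}
Its imaginary part is $\beta_+/4$ on the interval to the left of $r_+$, and $\beta_c/4$ on $(r_c,\infty)$.

\subsection{Escape Time}

\begin{lemma}\label{l:escape}
Let $n\ge2$ and $\eta(s)=\Re x(se^{i\alpha})$.
\begin{enumerate}
\item A solution of $dr/dt=-f(r)$ that starts at $se^{i\alpha}$ needs a time larger than $\eta(s)$ to reach $0$.
\item If $\lambda>0$, then $\eta(\infty)=0$ for $n=2$, and $\eta(\infty)<0$ for $n\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:ray} and \eqref{e:xX}, we have $\eta(0)=0$ and
\[\frac{d\eta}{ds}=\frac{(A-\lambda s^2)\cos\alpha}{(A-\lambda s^2)^2+4\lambda s^2A\sin^2\alpha}.\]
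For $n=2$ this vanishes, and both claims follow. So let $n\ge3$.
\begin{enumerate}
\item At a point $r=se^{i\theta}$, the radial speed of the flow is
\[|\Re(fe^{-i\theta})|\le v(s):=|1-\lambda s^2|+A(s)-1 .\]
Reaching $0$ from modulus $s$ thus takes at least the time $\int_0^sds/v$. It suffices to show $v\,d\eta/ds<1$.
\begin{itemize}
\item If $\lambda s^2\le1$, then $v=A-\lambda s^2$, so $v\,d\eta/ds\le\cos\alpha$.
\item If $\lambda s^2\ge A$, then $d\eta/ds\le0$.
\item If $1<\lambda s^2<A$, then $v\cdot(A-\lambda s^2)=(A-1)^2-(\lambda s^2-1)^2$. Hence
\[v\,\frac{d\eta}{ds}\le\frac{(A-1)^2}{4\sin^2\alpha}.\]
Since $2\sin\alpha\ge3\sqrt3/n>5/n$, it remains to prove $A(s)-1<5/n$.
\end{itemize}
For this we use subextremality. Let $\rho$ be a point where $f$ attains its maximum on $(r_+,r_c)$. Put $u_1=2\mu\rho^{-n}$, $u_2=q^2\rho^{-2n}$ and $u_3=\lambda\rho^2$. The conditions $f'(\rho)=0$, $f''(\rho)\le0$ and $f(\rho)>0$ give
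\[u_1=2u_2+\tfrac2nu_3,\qquad n^2u_2\le(n+2)u_3,\qquad u_2+\tfrac{n+2}nu_3<1 .\]
So $u_3<1$ and $(n+1)u_2<1$. If $\lambda s^2>1$, then $s>\rho$, and
\[A(s)-1<u_1+u_2=3u_2+\tfrac2nu_3<\tfrac5n .\]

\item As a sum of log-convex functions, $A$ is log-convex. Since it is strictly decreasing, $B=\sqrt A$ is strictly convex. Hence $w=(B-s\,dB/ds)^{-1}\in(0,1)$ is strictly increasing. Substitute $t=\sqrt\lambda\,s/B$, which increases from $0$ to $\infty$, and put $K(t)=(1-t^2)/|1-t^2e^{2i\alpha}|^2$. Using $t^{-2}K(1/t)=-K(t)$, we get
\[\eta(\infty)=\frac{\cos\alpha}{\sqrt\lambda}\int_0^\infty Kw\,dt=\frac{\cos\alpha}{\sqrt\lambda}\int_0^1K(t)\bigl(w(t)-w(1/t)\bigr)\,dt<0 .\qedhere\]
\end{enumerate}
\end{proof}

\subsection{Continuation to the Half-Planes}

Put $\cS_L=\{\pm ia\}+\frac{i\beta_+}2\Z$. Put $\cS_R=\{\pm ia\}$ if $\lambda=0$, and $\cS_R=\{\pm ia\}+\frac{i\beta_c}2\Z$ if $\lambda>0$.

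\begin{proposition}\label{p:geometry}
We have $a>0$, and $a<\beta_c/4$ if $\lambda>0$. Moreover:
\begin{enumerate}
\item $r(x)$ continues holomorphically to $\{\Re x\le0\}\setminus\cS_L$, with period $i\beta_+/2$.
\item $r(x)$ continues meromorphically to $\{\Re x\ge0\}\setminus\cS_R$, with period $i\beta_c/2$ if $\lambda>0$. Poles occur only if $\lambda>0$ and $d\le5$. For $\lambda>0$ and $d=5$ they are the points $\frac{i\beta_c}4+\frac{i\beta_c}2\Z$.
\item Both continuations omit $0$ and the zeros of $f$. As $x$ tends to a point $x_0$ of $\cS_L$ or $\cS_R$ within the respective half-plane, $r\to0$ and $X(r)=x-x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Left half-plane.} Since $e^{4\pi x/\beta_+}$ is a coordinate at $r_+$, the function $r(x)$ is holomorphic and periodic for very negative $\Re x$. We continue it to the right along horizontal lines, as long as it does not reach $0$. The result is holomorphic, because solutions depend holomorphically on their initial values. It inherits the period and the symmetry $r(\bar x)=\overline{r(x)}$. So it suffices to consider the lines $\Im x=y$ with $0\le y\le\beta_+/4$.

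For $0<y<\beta_+/4$ the trajectory starts in $\Sigma$. It stays there, since by \eqref{e:ray} the flow crosses the ray towards $\Sigma$. Thus \eqref{e:xX} holds along it, and it can reach $0$ only at $x=ia$. The line $y=0$ is mapped to $(r_+,r_c)$. The line $y=\beta_+/4$ is mapped to $(r_-,r_+)$ if $q\ne0$. If $q=0$, its trajectory reaches $0$ at $x=i\beta_+/4=ia$.

For $q\ne0$, too, some trajectory must reach $0$. Otherwise $r(x)$ would be a non-constant entire function omitting $0$ and $r_-$, against Picard's theorem. So in all cases $0<a\le\beta_+/4$, and $r(x)$ is holomorphic off the half-lines $\cS_L+[0,\infty)$. In particular it is holomorphic on the strip $|\Im x|<a$. Along the line $y=a$, to the left of $ia$, it coincides with a branch of the local inverse of $x-ia=X(r)$. By the identity theorem it does so on a whole slit disc about $ia$.

\emph{Right half-plane.} For large $\Re x$, the function $r(x)$ is holomorphic as well. If $\lambda>0$, this follows as above. If $\lambda=0$, we invert $x=r+\mathrm{const}\cdot\log r+\mathrm{const}+O(1/r)$. Now we continue to the left, up to $\Re x=0$.

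Consider a line $\Im x=y>0$, with $y<\beta_c/4$ if $\lambda>0$. Its trajectory starts in $\Sigma$ and is non-real, so it stays finite. As long as it remains in $\Sigma$, it can reach $0$ only at $x=ia$. If it leaves $\Sigma$, then $n\ge2$ and it does so at a point $se^{i\alpha}$, where $\Re x=\eta(s)$. By Lemma \ref{l:escape} it then does not reach $0$ while $\Re x\ge0$.

For $\lambda>0$, the trajectory of the line $y=\beta_c/4$ runs from $r_c$ to $+\infty$. If $n\ge2$, it arrives there at $\Re x=\eta(\infty)$, which is zero for $d=5$ and negative for $d\ge6$. If $n=1$, it passes through $\infty$ and converges to the negative zero of $f$. In no case does it reach $0$ while $\Re x\ge0$. This also proves the claim on the poles.

Two possibilities remain. Either the continuation exists and omits $0$ on the whole closed half-plane, or it stops exactly at $\cS_R$, with $a<\beta_c/4$ if $\lambda>0$. On the half-strip $\Re x\ge0$, $|\Im x|<a$, it agrees with the first continuation, which tends to $0$ at $ia$. This excludes the first possibility. It also shows that near $ia$ we again have a branch of the local inverse of $X$.
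\end{proof}

From now on, we regard $V$ as a function of $x$ on each of the two half-planes. By Lemma \ref{l:pot}, all its poles in the open half-planes are apparent. So \emph{every solution of \eqref{e:master} is meromorphic in each open half-plane}. At each singular point $x_0$ on the imaginary axis we have
\begin{equation}\label{e:local}
V=\frac{\sigma_0(\sigma_0-1)}{(x-x_0)^2}+O\bigl(|x-x_0|^{\delta-2}\bigr)
\end{equation}
within the respective half-plane. Here $\sin\pi\sigma_0$ equals $c$ at the points of $\cS_L$ and $\cS_R$, equals $c_\infty$ at the poles of $r$ for $d=5$, and vanishes at apparent poles. A bounded segment contains only finitely many singular points.

\section{Transport along the Imaginary Axis}\label{s:transport}

Fix any $C>0$. All estimates in this section refer to $|\omega|\to\infty$ in
\[Q_C=\{\omega:\ \Im\omega<0,\ \Re\omega\ge-C\}.\]

\subsection{First-Order System}

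We encode a solution by its \textbf{data} $\Psi=(\psi_+,\psi_-)^T$, where $\psi_\pm=\frac12\bigl(\psi\pm\psi_x/i\omega\bigr)$. Then
\begin{equation}\label{e:system}
\Psi_x=\left[\,i\omega\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac V{2i\omega}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]\Psi,\qquad \frac{W(u,v)}{2i\omega}=u_-v_+-u_+v_- .
\end{equation}
Let $e_+,e_-$ be the standard basis. For $V=0$, the transport from $x$ to $x+iL$ is the matrix $T(L)=\operatorname{diag}(e^{-\omega L},e^{\omega L})$.

\subsection{Passing a Single Singularity}

The Stokes multiplier in the next lemma is the one used in \cite{MN}. What we need in addition is the uniform error term.

\begin{lemma}\label{l:single}
Let $x_0$ be the only singular point on the segment from $x_0-iL_1$ to $x_0+iL_2$, where $L_1,L_2>0$. Assume \eqref{e:local} and put $c_0=\sin\pi\sigma_0$. The upward transport in the left half-plane and the downward transport in the right half-plane are, respectively,
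\[T(L_2)\begin{pmatrix}1&-2ic_0\\0&1\end{pmatrix}T(L_1)\qquad\text{and}\qquad T(-L_1)\begin{pmatrix}1&0\\-2ic_0&1\end{pmatrix}T(-L_2),\]
up to errors $O\bigl(|\omega|^{-\delta}e^{|\Re\omega|(L_1+L_2)}\bigr)$.
\end{lemma}

\begin{proof}
We follow the segment, but go round $x_0$ on a semicircle of radius $1/|\omega|$. Let $V_0$ be the leading term in \eqref{e:local}. Along this path,
\[\int(|V|+|V_0|)\,|dx|=O(|\omega|),\qquad\int|V-V_0|\,|dx|=O(|\omega|^{1-\delta}).\]
The first matrix in \eqref{e:system} causes growth at a rate of at most $|\Re\omega|$ on the vertical parts, and by a factor of at most $e^\pi$ on the semicircle. By Gronwall's inequality, the transport along any subarc is therefore $O(e^{|\Re\omega|L})$, where $L$ is the length of its vertical parts. This holds for both $V$ and $V_0$. By Duhamel's formula, the two transports along the whole path differ by the asserted error. So we may assume $V=V_0$.

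Then \eqref{e:master} is solved by $h_\pm(\omega(x-x_0))$, where
\[h_+(z)=e^{i\pi\sigma_0/2}\sqrt{\pi z/2}\;H^{(1)}_{\sigma_0-1/2}(z),\qquad h_-(z)=e^{-i\pi\sigma_0/2}\sqrt{\pi z/2}\;H^{(2)}_{\sigma_0-1/2}(z).\]
We use two standard facts on the Hankel functions \cite[\S\S10.11, 10.17]{DLMF}. First, $h_\pm(z)=e^{\pm iz}(1+O(1/z))$ for $-\pi/4\le\arg z\le\pi/2$, and this relation may be differentiated. Second,
\begin{equation}\label{e:hankel}
h_\pm(ze^{\pm i\pi})=h_\mp(z),\qquad h_\pm(ze^{\mp i\pi})=h_\mp(z)\mp2ic_0\,h_\pm(z).
\end{equation}

For large $\omega\in Q_C$, the number $i\omega$ lies in the sector just named. On the upper part of the segment take the basis $g_\pm=h_\pm(\omega(x-x_0))$, and on the lower part the basis $\tilde g_\pm=h_\mp(\omega(x_0-x))$. Their data at the respective end points form the matrices $(1+O(1/\omega))T(L_2)$ and $(1+O(1/\omega))T(-L_1)$.

Going down on the left multiplies $x-x_0$ by $e^{i\pi}$. So \eqref{e:hankel} gives $\tilde g_+=g_+$ and $\tilde g_-=g_--2ic_0g_+$. Going down on the right multiplies it by $e^{-i\pi}$, and gives $g_+=\tilde g_+-2ic_0\tilde g_-$ and $g_-=\tilde g_-$. These are the two triangular matrices.
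\end{proof}

\begin{corollary}\label{c:many}
Let $U_L$ be the transport from $-iL$ to $0$ in the left half-plane, where $-iL$ is not singular. Suppose that the singular points in between are $-iy_1,\dots,-iy_J$, with $J\ge1$, and let $c_j$ be the values of $\sin\pi\sigma_0$ there. Then $e^{-\omega L}U_L$ is bounded, and
\[e^{-\omega L}U_Le_-=e_--2i\sum_jc_je^{-2\omega y_j}\,e_++O(|\omega|^{-\delta}).\]
The same holds, with $e_+$ and $e_-$ exchanged, for the transport $U_R$ from $iL$ to $0$ in the right half-plane, past singular points $iy_j$.
\end{corollary}

\begin{proof}
Cut the segment into pieces containing one singular point each, and multiply. The main term of a piece of length $L'$ is $O(e^{|\Re\omega|L'})$. So the total error is $O(|\omega|^{-\delta}e^{|\Re\omega|L})$. Finally, $e^{(|\Re\omega|-\Re\omega)L}$ is bounded on $Q_C$.
\end{proof}

\subsection{Solutions Outgoing at a Horizon}

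As in the monodromy method, we use that $u_L$ is an eigenvector of the monodromy around $r_+$; see also \cite{CLMR}. To determine it together with its normalization, we apply the spectral projection to a fixed vector. Put $\chi=1$ if $q=0$, and $\chi=2\cosh(\beta_-\omega/2)$ otherwise.

\begin{proposition}\label{p:horizon}
Up to errors $O(|\omega|^{-\delta})$, the data of $\hat u_L$ at $x=0$ are
\[(1-e^{-\beta_+\omega})\,e_--2ic\,\chi\,e^{-\beta_+\omega/2}\,e_+ .\]
If $\lambda>0$, those of $\hat u_R$ are
\[(1-e^{-\beta_c\omega})\,e_+-2i\,e^{-\beta_c\omega/2}\Bigl(2c\cosh\bigl((\tfrac12\beta_c-2a)\omega\bigr)+\epsilon c_\infty\Bigr)e_- .\]
\end{proposition}

\begin{proof}
Let $w=u_L(\cdot,-\omega)$. On the negative real axis, $V$ is integrable, and $b=e^{-i\omega x}w$ solves
\[b(x)=1+\frac1{2i\omega}\int_{-\infty}^x\bigl(1-e^{-2i\omega(x-x')}\bigr)V(x')\,b(x')\,dx' .\]
The exponential has modulus at most $1$, since $\Im\omega<0$. Iteration shows that the data $\Psi_w$ at $0$ are $e_++O(1/\omega)$. In particular, $w_+=1+O(1/\omega)$.

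Assume for the moment that $\omega$ is not imaginary, and let $\Psi_u$ be the data of $u_L$ at $0$. Letting $x\to-\infty$ gives $W(u_L,w)=2i\omega$. So \eqref{e:system} yields
\[e_-=w_+\Psi_u+\kappa\Psi_w\qquad\text{for some }\kappa\in\mathbb C .\]
Take $L=\beta_+/2$ in Corollary \ref{c:many}. Both solutions are meromorphic in the left half-plane. Under $x\mapsto x+iL$ they are multiplied by $e^{\omega L}$ and $e^{-\omega L}$, respectively, as their series show. Hence $U_L\Psi_u=e^{\omega L}\Psi_u$ and $U_L\Psi_w=e^{-\omega L}\Psi_w$. It follows that
\[\bigl(e^{-\omega L}U_L-e^{-\beta_+\omega}\bigr)e_-=w_+\,(1-e^{-\beta_+\omega})\,\Psi_u .\]
The right-hand side is $w_+$ times the data of $\hat u_L$. By continuity, this holds for imaginary $\omega$ as well.

By Proposition \ref{p:geometry}, the singular points with $c_j\ne0$ have $y_j=a$ and $y_j=\beta_+/2-a$. These are one and the same point if $q=0$. In both cases,
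\[\sum_jc_je^{-2\omega y_j}=c\,\chi\,e^{-\beta_+\omega/2},\]
and the first claim follows from Corollary \ref{c:many}.

The argument for $\hat u_R$ is the mirror image, with $L=\beta_c/2$ and $U_R$. Now the points are $y_j=a$ and $y_j=\beta_c/2-a$, both with $c_j=c$. If $d=5$, there is also $y_j=\beta_c/4$, with $c_j=c_\infty$.
\end{proof}

\subsection{Solution Outgoing at Infinity}\label{s:infinity}

\begin{proposition}\label{p:infinity}
If $\lambda=0$, the data of $\hat u_R$ at $x=0$ are $e_+-2ic\,e^{-2a\omega}e_-+O(|\omega|^{-\delta})$.
\end{proposition}

\begin{proof}
For large $Y$, the inverse of the tortoise coordinate near infinity is holomorphic on the set $\{|x|\ge Y,\ |\arg x|\le3\pi/4\}$, and $r=x+O(\log|x|)$ there. So $V=O(|x|^{-2})$ on this set. Let $0\le\theta\le3\pi/4$ and $\Im(\omega e^{i\theta})>0$. On the ray $iY+e^{i\theta}[0,\infty)$, the equation
\[b(x)=1+\frac1{2i\omega}\int_x^{\infty}\bigl(e^{2i\omega(x'-x)}-1\bigr)V(x')\,b(x')\,dx'\]
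is solved by iteration, since the exponential has modulus at most $1$. The solution $e^{i\omega x}b$ of \eqref{e:master} is holomorphic in $\omega$. For $\theta=0$ it is the Jost solution. By Cauchy's theorem it does not change when the ray is turned within the allowed range. This is the continuation used in Subsection \ref{s:qnf}.

The choice $\theta=3\pi/4$ covers all large $\omega\in Q_C$. It shows that the data at $iY$ are $e^{-\omega Y}(e_++O(1/\omega))$. Now apply Corollary \ref{c:many} with $L=Y>a$. The only singular point with $c_j\ne0$ is $ia$.
\end{proof}

\subsection{Final Result}

For $\lambda=0$ put $\Theta=\beta_+$. For $\lambda>0$ put
\[\Theta=\frac{\beta_c+\beta_+}2,\qquad\Delta=\frac{\beta_c-\beta_+}2 .\]

\begin{theorem}\label{t:main}
Consider a subextremal black hole with $d\ge4$ and $\lambda\ge0$, and a master equation of tensor, vector or scalar type with fixed $\ell$. For every $C>0$,
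\[D(\omega)=e^{-\Theta\omega}E(\omega)+O(|\omega|^{-\delta})\qquad\text{as $|\omega|\to\infty$ in $Q_C$},\]
where $E$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|l}
$\lambda$&$q$&$E(\omega)$\\\hline\hline
$0$&$0$&$e^{\beta_+\omega}+3$\\\hline
$0$&$\ne0$&$e^{\beta_+\omega}+4\gamma^2e^{\beta_-\omega}+4\gamma^2-1$\\\hline
$>0$&$0$&$2\cosh\Theta\omega+6\cosh\Delta\omega+4\epsilon$\\\hline
$>0$&$\ne0$&$2\cosh\Theta\omega+2(4\gamma^2-1)\cosh\Delta\omega$\\
&&$\quad{}+8\gamma^2\cosh\bigl((\Delta+\beta_-)\omega\bigr)+8\epsilon\gamma\cosh(\beta_-\omega/2)$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Insert Propositions \ref{p:horizon} and \ref{p:infinity} into \eqref{e:system}. All main terms are bounded on $Q_C$, so the error remains $O(|\omega|^{-\delta})$. With $2a=(\beta_+-\beta_-)/2$, we get
\begin{align}
E&=e^{\beta_+\omega}-1+4c^2\chi\,e^{\beta_-\omega/2}&&(\lambda=0),\nonumber\\
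E&=4\sinh\tfrac{\beta_+\omega}2\sinh\tfrac{\beta_c\omega}2+8c^2\chi\cosh\bigl((\Delta+\tfrac12\beta_-)\omega\bigr)+4\epsilon\,cc_\infty\,\chi&&(\lambda>0).\label{e:general}
\end{align}
By Lemma \ref{l:pot}, we have $c^2=\gamma^2$, and $cc_\infty=\gamma$ for $d=5$. The addition theorems give the table.
\end{proof}

\begin{remark}
For $\lambda=0$ or $d\ne5$, the equations $E=0$ are those listed in \cite[Section 2]{NS}, where the inner and cosmological temperatures are counted as negative. For $d=4$, the second line is due to \cite{MN} and the third to \cite{CNS}.
\end{remark}

\section{Applications to Quasinormal Spectra}\label{s:spectra}

\subsection{Location of the Overtones}

Let $p+1$ be the number of distinct exponentials in $E$, so that $1\le p\le7$. Choose $C$ so large that the term with the largest exponent dominates the sum of the others for $\Re\omega\ge C-1$, and the term with the smallest exponent does so for $\Re\omega\le1-C$.

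\begin{theorem}\label{t:zeros}
Outside a bounded set, the zeros of $D$ in $Q_C$ and the zeros of $E$ in the lower half-plane can be paired off, respecting multiplicities, such that partners $\omega,\omega'$ satisfy
\[|\omega-\omega'|=O(|\omega|^{-\delta/p}).\]
All quasinormal frequencies of sufficiently large modulus lie in the strip $|\Re\omega|<C$.
\end{theorem}

\begin{proof}
Since $\beta_-<\beta_+$, the term of $E$ with the largest exponent is $e^{\Theta\omega}$. So $e^{-\Theta\omega}E$ is bounded away from zero for $\Re\omega\ge C-1$. By Theorem \ref{t:main}, $D$ has no large zeros there. The mirror symmetry gives the last claim. In the strip we have $e^{\Theta\omega}D=E+O(|\omega|^{-\delta})$, and Lemma \ref{l:exp} applies.
\end{proof}

For $\lambda>0$, all these zeros are quasinormal frequencies. For $\lambda=0$, those with positive real part are. For instance, the overtones of the Schwarzschild--Tangherlini black hole in the right half-plane are, for large $j$,
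\[\omega_j=\frac{\log3-(2j+1)\pi i}{\beta_+}+O\bigl(j^{-\frac{d-3}{d-2}}\bigr).\]

\subsection{Reissner--Nordstr\"om Black Holes}

For $\lambda=0$ we have $\beta_-/\beta_+=(r_-/r_+)^{d-2}$. At fixed mass, this is irrational for all but countably many charges.

\begin{corollary}
Let $\lambda=0$ and $q\ne0$, and let $\beta_-/\beta_+$ be irrational. Consider the quasinormal frequencies with $\Re\omega>0$ and $\Im\omega<-1$, ordered by their damping.
\begin{enumerate}
\item The positive limit points of their real parts form the set
\[\bigl\{\xi>0:\ |e^{\beta_+\xi}-4\gamma^2e^{\beta_-\xi}|\le4\gamma^2-1\bigr\}.\]
This is an interval of positive length. In particular, the real parts do not converge.
\item The number of those with $\Im\omega>-t$ is $(\beta_+-\beta_-)t/2\pi+o(t)$. For $d=4$ this is $4\mu t+o(t)$, whatever the charge.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
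\item By Kronecker's theorem, the locally uniform limits of $E(\,\cdot-it_j)$ with $t_j\to\infty$ are exactly the functions
\[e^{i\theta_1}e^{\beta_+\omega}+4\gamma^2e^{i\theta_2}e^{\beta_-\omega}+4\gamma^2-1,\qquad\theta_1,\theta_2\in\R .\]
By Hurwitz's theorem and Theorem \ref{t:zeros}, $\xi>0$ is a limit point iff one of them vanishes at $\xi$. This means that the moduli of the three terms satisfy the triangle inequalities, which is the stated condition. Next, $z-4\gamma^2z^{\beta_-/\beta_+}$ is strictly convex in $z=e^{\beta_+\xi}$. It equals $1-4\gamma^2$ at $z=1$ and tends to infinity. So the condition defines an interval of positive length.

\item On the imaginary axis we have $\Re(e^{-\beta_-\omega}E)\ge0$. A zero there would require $e^{\beta_+\omega}=1$ and $e^{\beta_-\omega}=-1$, which irrationality excludes. So, over a segment of length $t$, $\arg E$ increases by $\beta_-t+O(1)$ on the imaginary axis, and by $\beta_+t+O(1)$ on the line $\Re\omega=C$. By Lemma \ref{l:exp} and the argument principle, $E$ has $(\beta_+-\beta_-)t/2\pi+O(1)$ zeros in between.

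It remains to bound the number of pairs in Theorem \ref{t:zeros} that the imaginary axis separates. For any $\varepsilon>0$, all but finitely many of them contain a zero $\xi-it'$ of $E$ with $|\xi|<\varepsilon$. Then $(\beta_+t',\beta_-t')$ lies in a neighbourhood of the point $(0,\pi)$ of the torus, and this neighbourhood shrinks to the point as $\varepsilon\to0$. By equidistribution, the upper density of the unit intervals that contain such a $t'$ tends to zero with $\varepsilon$. Each of them accounts for boundedly many zeros. So there are $o(t)$ separated pairs.

Finally, for $d=4$ we have $\beta_+-\beta_-=4\pi(r_++r_-)=8\pi\mu$.\qedhere
\end{enumerate}
\end{proof}

\subsection{De Sitter Black Holes}

Purely imaginary frequencies of Schwarzschild--de Sitter black holes were found numerically in \cite{Jansen}. They persist at arbitrarily high damping.

\begin{corollary}
Let $\lambda>0$.
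\begin{enumerate}
\item There are $(\beta_c+\beta_+)t/2\pi+O(1)$ quasinormal frequencies with $\Im\omega>-t$.
\item If $q=0$ and $d\ne5$, then $\beta_c>\beta_+$, and at least $(\beta_c-\beta_+)t/2\pi-O(1)$ of them are purely imaginary.
\end{enumerate}
\end{corollary}

\begin{proof}
On the lines $\Re\omega=\pm C$, the terms $e^{\pm\Theta\omega}$ dominate $E$. So the first claim follows from the argument principle, Lemma \ref{l:exp} and Theorem \ref{t:zeros}.

For $q=0$, the inequality $a<\beta_c/4$ says that $\Delta>0$. By \eqref{e:sym}, $G(-it)$ is real. By Theorem \ref{t:main} it equals $2\cos\Theta t+6\cos\Delta t+o(1)$. For large $j$, it therefore has the sign $(-1)^j$ at $t=\pi j/\Delta$, and it vanishes between any two consecutive such points.
\end{proof}

\subsection{Five Dimensions}

For $d=5$ and $\lambda>0$, the condition given in \cite[Section 2]{NS} is $F(\omega)=0$, where
\begin{align*}
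F&=\sinh\Theta\omega+3\sinh\Delta\omega&&(q=0),\\
F&=\sinh\Theta\omega+\tfrac{1+\sqrt5}2\sinh\Delta\omega+\tfrac{3+\sqrt5}2\sinh\bigl((\Delta+\beta_-)\omega\bigr)&&(q\ne0).
\end{align*}

\begin{corollary}
For every subextremal black hole with $d=5$ and $\lambda>0$, this condition is false. There are zeros $\omega_j$ of $F$ with $\Im\omega_j\to-\infty$ whose distance from the set of quasinormal frequencies is bounded away from zero.
\end{corollary}

\begin{proof}
By Dirichlet's approximation theorem, there are $t_j\to\infty$ with $e^{i\nu t_j}\to1$ for each exponent $\nu$ that occurs in $E$ or $F$. Then $F(\,\cdot-it_j)\to F$ and, by Theorem \ref{t:main}, $G(\,\cdot-it_j)\to E$, both locally uniformly. We have $F(0)=0$ and $F\not\equiv0$. So $F$ has zeros $\omega_j=-it_j+o(1)$ by Hurwitz's theorem. On the other hand, $E(0)>0$. So, for large $j$, $G$ has no zero in a disc of fixed radius about $-it_j$.
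\end{proof}

\begin{remark}
In \cite{NS}, the passage through $r=\infty$ is accounted for by a sign. The reflection there, that is, the term with $c_\infty$ in \eqref{e:general}, can be checked on a solvable example. Let $q=0$, and choose $V$ such that the equation, written in the variable $r^2$, is equivalent to one that is regular at the origin. Then $\sigma=1/6$, and the equation is hypergeometric. Its frequencies satisfy $\cosh\Theta\omega=-c_\infty$ exactly. This is what \eqref{e:general} gives for $c=1/2$.
\end{remark}

\section{Conclusions}

We close with the limits of our results and some possible next steps.
\begin{itemize}
\item We have not treated the extremal and the anti-de Sitter entries of \cite{NS}. In the extremal case, the horizon is an irregular singular point, and $r(x)$ is no longer periodic. For $\Lambda<0$, overtones are expected along oblique rays, so $r(x)$ has to be controlled along oblique segments as well.
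\item Our constants are not uniform in $\ell$ or in the parameters of the black hole. In particular, Theorem \ref{t:main} does not describe the crossover between its first two lines as $q\to0$.
\item For $\lambda=0$, zeros of $E$ may lie on the branch cut or approach it. To decide on which side their partners lie, one needs the next term in the expansion of $D$.
\item The potentials entered only through Lemma \ref{l:pot}. Other fields can be treated as soon as their exponents are known and their remaining poles are apparent.
\end{itemize}

\appendix

\section{Apparent Poles}\label{a:apparent}

The following is a version of the trivial-monodromy criterion of Duistermaat and Gr\"unbaum \cite{DG}. We use a local tortoise coordinate that vanishes at the point in question.

\begin{lemma}\label{l:apparent}
Let $g$ be holomorphic with a simple zero at $x=0$, and put $b=g_{xx}(0)/2g_x(0)$. Let $V=g\,(1/g)_{xx}+\tilde V$, and suppose that $J=\tilde V+2b\,g_x/g$ is holomorphic at $0$ with $J_x(0)=0$. Then $0$ is an apparent pole of $V$.
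\end{lemma}

\begin{proof}
Clearly $V=2x^{-2}+O(1/x)$. The substitution $\psi=e^{bx}\zeta/g$ turns \eqref{e:master} into
\[\zeta_{xx}-2(g_x/g-b)\,\zeta_x=(J-b^2-\omega^2)\,\zeta .\]
Here $g_x/g-b=1/x+O(x)$, and $J-b^2-\omega^2=J_0+O(x^2)$. The exponents at $0$ are $0$ and $3$. The polynomial $1-J_0x^2/2$ solves the equation up to $O(x^2)$. So the only obstruction in the Frobenius recursion vanishes, and all solutions $\zeta$ are holomorphic.
\end{proof}

We apply the lemma with $g=1/\varphi$ and $\tilde V=fP/r^2$.

\emph{Scalar type.} Let $H(r_0)=0$ and $f(r_0)\ne0$. The zero is simple, and $H''/H'=-N/r$. For $g=r^{N/2-1}H$ we get $g''/g'=-2/r_0$ at $r_0$. Since $\mathcal H(r_0)=0$, it follows that
\[b=\tfrac12f'(r_0)-\frac{f(r_0)}{r_0}=-\frac{k^2}{Nr_0}.\]
Therefore
\[J=k^2f\left[\frac1{r^2}-\frac{N-2}{Nrr_0}-\frac2{Nrr_0}\,\frac{(r-r_0)H'}H\right].\]
Now insert $(r-r_0)H'/H=1-N(r-r_0)/2r_0+O((r-r_0)^2)$. The bracket becomes
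\[\frac1{r^2}-\frac1{rr_0}+\frac{r-r_0}{rr_0^2}+O((r-r_0)^2)=O((r-r_0)^2),\]
so the lemma applies.

\emph{Tensor type at infinity, for $d=4$ and $\lambda>0$.} Here $g=1/r$ and $g_x=-f/r^2=\lambda+O(x^2)$. So $b=0$ and $J=k^2f/r^2=-k^2\lambda+O(x^2)$. The lemma applies again.

\section{Zeros of Exponential Sums}

The facts below are classical; see e.g.\ \cite{Langer}. We include a proof of the form we need.

\begin{lemma}\label{l:exp}
Let $E=\sum_{j=0}^pb_je^{\nu_j\omega}$ with $p\ge1$, distinct real $\nu_j$ and $b_j\ne0$. Let its zero set $Z$ lie in the strip $|\Re\omega|<C-1$.
\begin{enumerate}
\item The number of zeros in a disc of radius $1$ is uniformly bounded. For some $c_1>0$, we have $|E(\omega)|\ge c_1\min(1,\operatorname{dist}(\omega,Z))^p$ on $|\Re\omega|\le C$.
\item The net change of $\arg E$ along horizontal segments without zeros is uniformly bounded.
\item Let $G$ be holomorphic on $|\Re\omega|\le C$, $\Im\omega\le-t_0$, with $G=E+O(|\omega|^{-\delta})$. Then the large zeros of $G$ and $E$ there can be paired off with distances $O(|\omega|^{-\delta/p})$.
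\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $\omega_j$ be a sequence in the strip. A subsequence of $E(\omega_j+\cdot\,)$ converges to a sum with the same exponents and non-zero coefficients. By Hurwitz's theorem, this bounds the number of zeros. The limit vanishes at $0$ to some order $p'\le p$, because Vandermonde matrices are invertible. On a small fixed disc, $E(\omega_j+\cdot\,)$ is thus eventually a monic polynomial of degree $p'$ times a function bounded away from zero. So no sequence can violate the lower bound.
\item On a horizontal line, $\Re E$ is a real exponential sum. It vanishes identically or has at most $p$ zeros.
\item Surround each large $\zeta\in Z$ by the disc of radius $K|\zeta|^{-\delta/p}$. By the first part, each component of the union consists of boundedly many discs. Moreover, for large $K$, we have $|E|>|G-E|$ at all large $\omega$ outside the open discs. Now apply Rouch\'e's theorem to each component.\qedhere
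\end{enumerate}
\end{proof}

\end{document}
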